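\documentclass[english,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fin}{\mbox{}\hfill $\square$\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof. }}{\fin}
\newenvironment{pfof}[1]{\par\noindent\textbf{Proof of #1. }}{\fin}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\leb}{\mathrm{leb}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

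\begin{document}

\title[Conformal energy]{Conformal energy and the Deroin--Kleptsyn dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deroin and Kleptsyn proved that if a transversely conformal foliation of a
compact manifold has no transversely invariant measure, then almost every
leafwise Brownian path contracts a transversal exponentially and becomes
equidistributed on one of finitely many minimal sets. We give a short proof
of their theorem. It rests on one differential inequality, for a fractional
Sobolev energy which the holonomy almost preserves.
\end{abstract}

\maketitle

\section{Introduction}

A random composition of maps with no common invariant measure tends to
contract. This principle goes back to Furstenberg~\cite{Fu} for projective
transformations and to Baxendale~\cite{Ba} for diffeomorphisms. The work of
Garnett~\cite{Ga} gives it a meaning for foliations, where the random
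composition is the holonomy along a Brownian path in a leaf. Deroin and
Kleptsyn~\cite{DK} established it for transversely conformal foliations, and
deduced a complete description of the leafwise diffusion at large times.

\vspace{0.2cm}

Their proof, the only one we know in this generality, has two hard parts.
The first is to find a negative Lyapunov exponent on each minimal set. An
exceptional minimal set needs one argument against positive exponents and
another against zero exponents. The second is to compare the Wiener measures
of two leaves which approach each other, by means of infinite products of
quotients of heat kernels. The passage from contraction to ergodic properties
has since been adapted to certain singular foliations by Lequen~\cite{Le}, and
developed for independent random maps by Malicet~\cite{Ma} and
Barrientos--Malicet~\cite{BM}. For such maps all points are driven by the same
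noise, so the second difficulty does not arise.

\vspace{0.2cm}

Here we argue in the opposite order, and both difficulties disappear. An
integration by parts shows that the diffusions of a function are
equicontinuous. This determines the distribution of the Brownian paths, and
the contraction comes last. All codimensions and all types of minimal sets are
treated at once. We use no comparison of heat kernels, no transverse
foliation, no ergodic theorem and no zero-two law.

\subsection{Presentation of the result}
Let $\mcF$ be a foliation of codimension $q$ of a closed manifold $M$, of
class $C^1$ and with smooth leaves. Cover $M$ by foliation boxes
$U_i\simeq B_i\times T_i$, $1\le i\le I$, where $B_i$ and $T_i$ are Euclidean
balls and each box is relatively compact in a larger one. A function is
\textit{leafwise smooth} if, in the coordinates $(z,a)\in B_i\times T_i$, it
and all its derivatives in $z$ are continuous in $(z,a)$. The coordinate
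changes
\[ (z,a)\mapsto (z_{ij}(z,a),h_{ij}(a)) \]
from $U_i$ to $U_j$ are $C^1$ and leafwise smooth.

The maps $h_{ij}$ act on the disjoint union $T$ of the $T_i$. Composing them
along a chain of boxes which covers a leafwise path $\gamma$ gives the
\textit{holonomy} $h_\gamma$. A \textit{transversely invariant measure} is a
nonzero Radon measure on $T$ preserved by the $h_{ij}$. The foliation is
\textit{transversely conformal} if the transversals carry a continuous
Riemannian metric for which every $Dh_{ij}(a)$ is a similarity. We write
$|Dh_{ij}(a)|$ for its ratio. For $q=1$ this is no restriction.

\vspace{0.2cm}

Give the leaves a Riemannian metric $g$ whose coefficients are leafwise
smooth, and H\"older in $a$. Some transverse regularity is part of the setting
of the theorem. The proof in \cite[\S5.2]{DK} differentiates $g$ transversely,
the H\"older condition is the one recorded in \cite[Theorem~7.2]{BGM}, and
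continuity alone is not enough~\cite{DV}.

The symbols $\Delta$, $\nabla$, $\dv$ and $\vol$ refer to $g$. We denote by
$D^t=e^{t\Delta}$ the leafwise heat semi-group, and by $W_x$ the law of the
associated Brownian path $\gamma$ issued from $x$. A \textit{minimal set} is a
nonempty closed union of leaves which contains no smaller one.

\begin{theorem}[Main Theorem, Deroin--Kleptsyn]\label{t:main}
Assume that $\mcF$ is transversely conformal and has no transversely invariant
measure. Then it has only finitely many minimal sets $\mcM_1,\dots,\mcM_k$.
There are probability measures $\mu_j$ on $\mcM_j$ and a number $\alpha>0$
with the following properties.
\begin{itemize}
\item \textbf{Contraction.} Let $x\in M$. For $W_x$-almost every $\gamma$,
all the maps $h_{\gamma|_{[0,t]}}$ are defined on one neighborhood $T_\gamma$
of $x$ in $T$, and for some constant $C_\gamma$
\[ \diam h_{\gamma|_{[0,t]}}(T_\gamma)\le C_\gamma e^{-\alpha t}
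\qquad (t>0). \]
\item \textbf{Distribution.} Let $x\in M$. For $W_x$-almost every $\gamma$
there is an index $j$ such that, as $t\to\infty$, the point $\gamma(t)$ tends
to $\mcM_j$ and $\frac1t\gamma_*\leb_{[0,t]}$ converges weakly to $\mu_j$.
\item \textbf{Attraction.} The functions $p_j(x)=W_x(\gamma(t)\to\mcM_j)$ are
continuous on $M$ and harmonic on the leaves.
\item \textbf{Diffusion.} For every $f\in C^0(M)$,
\[ D^tf\longrightarrow\sum_j\Big(\int f\,d\mu_j\Big)p_j
\quad\text{uniformly as }t\to\infty. \]
The $p_j$ are a basis of the space of continuous leafwise harmonic functions.
\end{itemize}
\end{theorem}

The hypotheses of this theorem are in force in the rest of the paper.

\subsection{Organization of the proof}
The main step is a compactness statement, in which no Lyapunov exponent
appears.

\begin{main}\label{t:A}
There is a compact set $\mcK\subset C^0(M)$ such that
$\dist(D^tf,\mcK)\to0$ as $t\to\infty$, for every continuous $f$ with
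$|f|\le1$.
\end{main}

We prove it in section~\ref{s:energy}, as follows. Near the diagonal of
$T\times T$, conformal maps almost preserve the measure $da\,db/d(a,b)^{2q}$.
So for small $\eps>0$ the transverse energy
\[ \iint\frac{|u(z,a)-u(z,b)|^p}{d(a,b)^{2q+\eps}}\,da\,db \]
behaves like a transverse measure, up to small errors. When $u$ solves the
heat equation, this measure is almost a subsolution. In the absence of an
invariant measure, a subsolution loses mass at a definite rate, which beats
the errors. The energy therefore stays bounded, and since $\eps>0$ it controls
a H\"older norm.

\vspace{0.2cm}

In section~\ref{s:diffusion}, Theorem~\ref{t:A} and the maximum principle give
the measures $\mu_j$ and the limit of the diffusions. In
section~\ref{s:negative} we use this limit to get the infinitesimal form of
the contraction. A \textit{transverse volume element} $\varphi$ is a family of
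leafwise smooth functions $\varphi_i$ on $U_i$ such that
\begin{equation}\label{eq:cocycle}
\varphi_i=\varphi_j+q\log|Dh_{ij}(a)|\quad\text{on }U_i\cap U_j .
\end{equation}
This says that the transverse densities $e^{\varphi_i}da$ agree. The last term
is locally constant on the leaves, so $\nabla\varphi$ and $\Delta\varphi$ are
defined on all of $M$.

\begin{main}\label{t:B}
There is a transverse volume element with $\Delta\varphi<0$ everywhere on $M$.
\end{main}

A supermartingale and a distortion estimate then finish the proof of the Main
Theorem. The other results of \cite{DK}, which concern a single minimal set or
similar foliations, are not discussed here.

\vspace{0.2cm}

Several ingredients come from earlier work. The closest precedents we know for
the energy estimate concern independent random maps. Dinh, Kaufmann and
Wu~\cite{DKW} obtain a spectral gap for random M\"obius maps on the
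conformally invariant space $W^{1,2}$ of the sphere. Gorodetski, Kleptsyn and
Monakov~\cite{GKM} show that, without an invariant measure, a truncated Riesz
energy of small exponent decreases when it is large; they deduce that
stationary measures are H\"older. The conformal invariance of our energy for
$\eps=0$ is classical (see Bourdon--Pajot~\cite{BP}), and the almost
invariance of $da\,db/|a-b|^2$ under circle diffeomorphisms was exploited by
Navas~\cite{Na}. The estimate itself is of Doeblin--Fortet type~\cite{DF}.

Lemma~\ref{l:X} is Sullivan's duality~\cite{Su}. Section~\ref{s:diffusion}
follows the classical theory of equicontinuous Markov operators (see
\cite{Ja,Ma}). The integration by parts \eqref{eq:stokes} and the distortion
argument of \S\ref{ss:contraction} are versions of Lemmas~3.2 and~2.2 of
\cite{DK}. Deroin, Dupont and Kleptsyn~\cite{DDK} combine the former with a
known unique ergodicity theorem to get a negative exponent on K\"ahler
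surfaces. Statements like Theorem~\ref{t:B} have been deduced from the Main
Theorem by Canales~\cite{CG} and Zung~\cite{Zu}. None of these results is
assumed below. We rely only on the standard facts of the next paragraph.

\subsection{Notation and classical facts}
Let $\mcS$ be the space of leafwise smooth functions on $M$, and $\|u\|_l$ the
supremum of the $z$-derivatives of $u$ of order at most $l$ in the boxes. Fix
a partition of unity $\chi_i\in\mcS$ with compact supports $K_i\subset U_i$.
Let $d(a,b)$ and $da$ be the Riemannian distance and volume of $T_i$; they are
comparable to the Euclidean ones. On $U_i$ put $m_i=\vol\otimes da$, so that
$m_j=|Dh_{ij}|^q\,m_i$ on $U_i\cap U_j$. Put $m=\sum_i m_i$. The letter $C$
stands for constants which may change from line to line.

By interpolation with the second $z$-derivatives, the first $z$-derivatives of
$g$ are also H\"older in $a$. Fix $\theta\in(0,1]$ such that the coefficients
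of $\Delta$ are $\theta$-H\"older in $a$.

\subsubsection*{Distortion}
The coordinate changes are $C^1$, the $h_{ij}$ are conformal, and the sets
$K_i\cap K_j$ are compact. Hence for every $\eta>0$ there is $r>0$ with the
following property. If $(z,a)\in K_i\cap K_j$ and $0<d(a,b)\le r$, then
$(z,b)\in U_j$, $|z_{ij}(z,a)-z_{ij}(z,b)|\le C\,d(a,b)$, and $h=h_{ij}$
satisfies
\begin{equation}\label{eq:distortion}
\frac{|Dh(b)|}{|Dh(a)|}\in[e^{-\eta},e^{\eta}],\qquad
\frac{d(ha,hb)}{|Dh(a)|\,d(a,b)}\in[e^{-\eta},e^{\eta}].
\end{equation}

\subsubsection*{Heat equation}
On each leaf, $D^tf$ is the unique bounded solution of $\partial_tu=\Delta u$
with initial value $f$, and it is given by a positive kernel of mass one. The
$D^t$ form a strongly continuous semi-group of contractions of
$C^0(M)$~\cite{Ga,Can}. The local Schauder estimates \cite[Chapter~IV]{LSU},
applied in the plaques, give for $l\ge2$
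\begin{equation}\label{eq:schauder}
\|D^tf\|_l\le C_l\|f\|_0\quad(t\ge1),\qquad
\|D^tf\|_l\le C_l\|f\|_{l+1}\quad(t\ge0).
\end{equation}
A continuous function with bounded $z$-derivatives of every order lies in
$\mcS$, again by interpolation. So $D^t$ preserves $\mcS$, the operator $D^1$
maps $C^0(M)$ into $\mcS$, and for $f\in\mcS$
\begin{equation}\label{eq:psi}
\psi_s=\int_0^sD^tf\,dt\quad\text{satisfies}\quad
\psi_s\in\mcS,\quad\Delta\psi_s=D^sf-f .
\end{equation}
The continuous functions fixed by all the $D^t$ are exactly the continuous
leafwise harmonic functions. They form a space $\mcH\subset\mcS$.

\subsubsection*{Morrey's inequality}
Let $T'\subset\bbR^q$ be a ball, $\eps>0$ and $p>q+\eps$. For every continuous
$w$ on $T'$ and all $a\ne b$ in $T'$,
\begin{equation}\label{eq:morrey}
\frac{|w(a)-w(b)|^p}{|a-b|^{\eps}}\le C\int_{T'}|w|^p+
C\iint_{T'\times T'}\frac{|w(a')-w(b')|^p}{|a'-b'|^{2q+\eps}}\,da'\,db' .
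\end{equation}
This is the embedding $W^{s,p}\subset C^{s-q/p}$ for $sp=q+\eps$
\cite[Theorem~8.2]{DPV}.

\subsubsection*{Brownian motion}
We use the strong Markov property, It\^o's formula, and three facts about
martingales~\cite{RY}. A bounded martingale converges almost surely. A
continuous martingale with quadratic variation $O(t)$ is almost surely $o(t)$.
A nonnegative supermartingale starting at $1$ ever exceeds $\lambda$ with
probability at most $1/\lambda$.

\section{Conformal energy}\label{s:energy}

This section contains the proof of Theorem~\ref{t:A}.

\subsection{The energy}
Put $p=(2q+1)/\theta\ge3$. Let $\eps\in(0,1]$, to be chosen below, and note
that $p\ge p\theta\ge2q+\eps$. For $u\in\mcS$, $x=(z,a)\in U_i$ and
$b\in T_i$, write
\[ \delta_iu(x,b)=u(z,a)-u(z,b). \]
For $\sigma\ge0$ let $\Phi_\sigma(s)=\max(|s|-\sigma,0)^p$. Define a measure
$e_i$ on $U_i$ and the \textit{energy} $E_\sigma(u)$ by
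\[
e_i=\Big(\int_{T_i}\frac{\Phi_\sigma(\delta_iu(x,b))}{d(a,b)^{2q+\eps}}\,db
\Big)\,m_i,\qquad
E_\sigma(u)=\sum_i\int\chi_i\,de_i .
\]
We are interested in $E=E_0$. The parameter $\sigma$ only serves to keep the
integrals finite: for $\sigma>0$ the integrand vanishes near $a=b$, because
$u$ is uniformly continuous. As $\sigma$ decreases to $0$, $E_\sigma(u)$
increases to $E(u)$.

\begin{proposition}[Energy estimate]\label{p:energy}
There are $\eps\in(0,1]$ and $c,C>0$ such that, for all $f\in\mcS$ and
$t\ge0$,
\[ E(D^tf)\le e^{-ct}\big(E(f)+C\|f\|_3^p\big)+C\|f\|_0^p . \]
\end{proposition}

The proof needs two lemmas, one for each hypothesis of the Main Theorem. The
first expresses the absence of a transversely invariant measure.

\begin{lemma}[Sullivan]\label{l:X}
There are a leafwise smooth vector field $X$ tangent to $\mcF$ and a constant
$c>0$ such that $\dv X\ge|X|^2+3c$.
\end{lemma}

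\begin{pf}
It is enough to find a field $Y$ with $\dv Y>0$, since a small multiple of $Y$
will then do. Suppose there is none. Then the subspace of $C^0(M)$ formed by
the divergences misses the open cone of positive functions. By the
Hahn--Banach theorem, some probability measure $\mu$ on $M$ annihilates all
divergences.

In $U_i$ write $\vol=J\,dz$, and take $Y=J^{-1}u\,\partial/\partial z_l$ with
$u\in C_c^\infty(B_i\times T_i)$. Then $\dv Y=J^{-1}\partial u/\partial z_l$.
So the $z$-derivatives of the distribution $J^{-1}\mu$ vanish, which means
that $\mu=\vol\otimes\nu_i$ on $U_i$ for a measure $\nu_i$ on $T_i$. Since
$\mu$ and $\vol$ do not depend on the box, $h_{ij}$ carries $\nu_i$ to
$\nu_j$. The $\nu_i$ thus form a transversely invariant measure, a
contradiction.
\end{pf}

We fix $X$ and $c$ from now on. The second lemma expresses conformality.

\begin{lemma}[Change of box]\label{l:box}
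For every $\eta>0$ there are $\eps\in(0,1]$ and $C$ such that, for all
$\sigma>0$ and $u\in\mcS$, the measure $e=\sum_j\chi_je_j$ satisfies
\[ |e_i-e|\le\eta\,e+C\|u\|_1^p\,m\quad\text{on }K_i . \]
\end{lemma}

\begin{pf}
It suffices to prove that, for all $i$ and $j$,
\begin{equation}\label{eq:ij}
e_i\le(1+\eta)\,e_j+C\|u\|_1^p\,m\quad\text{on }K_i\cap K_j .
\end{equation}
Indeed, exchanging $i$ and $j$ gives $e_i\ge(1-\eta)e_j-C\|u\|_1^p\,m$, and we
then multiply both inequalities by $\chi_j$ and sum over $j$.

Let $x=(z,a)\in K_i\cap K_j$ and $h=h_{ij}$. The ratio $|Dh(a)|$ is bounded.
So by \eqref{eq:distortion} we can choose $r$ and $\eps$ so small that
\[
\frac1{d(a,b)^{2q+\eps}}\le\sqrt{1+\eta}\;
\frac{|Dh(a)|^q\,|Dh(b)|^q}{d(ha,hb)^{2q+\eps}}
\qquad\text{for }0<d(a,b)\le r .
\]
For these $b$, the difference $\delta_iu(x,b)-\delta_ju(x,hb)$ is the
increment of $u$ between the points of $U_j$ with coordinates
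$(z_{ij}(z,b),hb)$ and $(z_{ij}(z,a),hb)$. They lie in one plaque, so this
increment is at most $C\|u\|_1d(a,b)$ in absolute value. The function
$\Phi_\sigma^{1/p}$ is $1$-Lipschitz, and
$(s+s')^p\le\sqrt{1+\eta}\,s^p+Cs'^p$ for $s,s'\ge0$. Therefore
\[
\Phi_\sigma(\delta_iu(x,b))\le\sqrt{1+\eta}\;\Phi_\sigma(\delta_ju(x,hb))
+C\|u\|_1^p\,d(a,b)^p .
\]
Divide by $d(a,b)^{2q+\eps}$, integrate over $d(a,b)\le r$, and multiply by
$m_i$. In the first term on the right, $|Dh(b)|^q$ is the Jacobian of
$b\mapsto hb$, and $|Dh(a)|^qm_i=m_j$. So this term contributes at most
$(1+\eta)e_j$. The second contributes at most $C\|u\|_1^p\,m_i$, since
$p\ge2q+\eps$. Finally, the points $b$ with $d(a,b)>r$ contribute at most
$C\|u\|_0^p\,m_i$ to $e_i$. This proves \eqref{eq:ij}.
\end{pf}

\begin{pfof}{Proposition~\ref{p:energy}}
The functions $w_i=\Delta\chi_i-X\cdot\nabla\chi_i$ are supported in $K_i$,
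and their sum is zero. Choose $\eta>0$ with $\eta\sum_i\|w_i\|_0\le c$, and
take $\eps$ from Lemma~\ref{l:box}. Let $u=D^tf$ and $\Phi=\Phi_\sigma$ with
$\sigma>0$. No constant below depends on $\sigma$.

Fix a box $U_i$ and $a,b\in T_i$. Regard $F=u(\cdot,a)-u(\cdot,b)$ and
$G=\Phi(F)$ as functions on the plaque $B_i\times\{a\}$, with the metric of
that plaque. The coefficients of the Laplacians of the plaques over $a$ and
$b$ differ by $O(d(a,b)^\theta)$. Hence
\[ \partial_tF=\Delta F+Q,\qquad|Q|\le C\|u\|_2\,d(a,b)^\theta, \]
and so
\[ \partial_tG=\Delta G-\Phi''(F)|\nabla F|^2+\Phi'(F)\,Q . \]
Since $(\Phi')^2\le4\Phi\Phi''$, we have
$|X\cdot\nabla G|\le|X|^2G+\Phi''(F)|\nabla F|^2$. With Lemma~\ref{l:X} this
gives
\[ -\Phi''(F)|\nabla F|^2\le X\cdot\nabla G+|X|^2G\le\dv(GX)-3c\,G . \]
By Young's inequality, $|\Phi'(F)Q|=p\,G^{1-1/p}|Q|\le c\,G+C|Q|^p$.
Altogether,
\begin{equation}\label{eq:sub}
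\partial_tG\le\Delta G+\dv(GX)-2c\,G+C\|u\|_2^p\,d(a,b)^{p\theta}.
\end{equation}

Multiply \eqref{eq:sub} by $\chi_i$ and integrate over the plaque. By parts,
the first two terms on the right become $\int w_iG\,d\vol$. Now integrate
against $d(a,b)^{-2q-\eps}da\,db$ and sum over $i$. We may differentiate under
the integral sign, because on a bounded time interval $G$ vanishes in a fixed
neighborhood of $a=b$. As $p\theta\ge2q+\eps$, we obtain
\[ \frac d{dt}E_\sigma(u)\le\sum_i\int w_i\,de_i-2c\,E_\sigma(u)+C\|u\|_2^p . \]
The measure $e$ has mass $E_\sigma(u)$ and $\sum_iw_i=0$, so Lemma~\ref{l:box}
gives
\[ \sum_i\int w_i\,de_i=\sum_i\int w_i\,d(e_i-e)\le c\,E_\sigma(u)+C\|u\|_1^p . \]
Thus $\frac d{dt}E_\sigma(u)\le-c\,E_\sigma(u)+C\|u\|_2^p$, and
\[ E_\sigma(D^tf)\le e^{-ct}E(f)+C\int_0^te^{-c(t-s)}\|D^sf\|_2^p\,ds . \]
By \eqref{eq:schauder}, $\|D^sf\|_2$ is at most $C\|f\|_3$ for $s\le1$ and at
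most $C\|f\|_0$ for $s\ge1$. Letting $\sigma\to0$ completes the proof.
\end{pfof}

\subsection{Proof of Theorem~\ref{t:A}}
Consider the finite sums of functions belonging to the spaces
$C_c^\infty(B_i\times T_i)$. They are dense in $C^0(M)$ and lie in $\mcS$.
They are Lipschitz, so their energy is finite. By Proposition~\ref{p:energy}
and \eqref{eq:schauder}, there is a constant $A$ such that, for each such $f$
with $\|f\|_0\le2$, the function $D^tf$ belongs for all large $t$ to
\[ \mcK_0=\{u\in\mcS:\ \|u\|_1\le A,\ E(u)\le A\}. \]
The $D^t$ are contractions of $C^0(M)$, so $\dist(D^tf,\mcK_0)\to0$ for every
continuous $f$ with $\|f\|_0\le1$. It remains to see that the closure $\mcK$
of $\mcK_0$ is compact.

Every point of $M$ has a neighborhood $B'\times T'\subset U_i$, a product of
balls, on which $\chi_i$ is bounded away from zero. Let $u\in\mcK_0$ and
$a,b\in T'$, and put $F(z)=u(z,a)-u(z,b)$. Applying \eqref{eq:morrey} to
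$u(z,\cdot)$ and integrating in $z$, we get
\[ \int_{B'}|F|^p\,dz\le C|a-b|^\eps . \]
The function $F$ is bounded and Lipschitz, uniformly in $u$, $a$ and $b$. So
$|F|\ge\frac12\sup|F|$ on a subset of $B'$ of volume at least
$C^{-1}(\sup|F|)^{\dim\mcF}$. Hence
\[ (\sup\nolimits_{B'}|F|)^{p+\dim\mcF}\le C|a-b|^\eps . \]
The functions of $\mcK_0$ are therefore uniformly H\"older in $a$, as well as
uniformly bounded and Lipschitz in $z$. The Arzel\`a--Ascoli theorem
concludes.\fin

\section{Diffusion and distribution}\label{s:diffusion}

In this section we draw the consequences of Theorem~\ref{t:A}. The positivity
of the heat kernel gives the following \textit{maximum principle}. Let $Z$ be
a closed union of leaves and $u$ a continuous function. If
$D^tu(x)=\max_Zu$ for some $x\in Z$ and $t>0$, then $u=\max_Zu$ on the leaf
of $x$.

\subsection{Diffusion}

\begin{proposition}\label{p:diffusion}
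There are finitely many minimal sets $\mcM_1,\dots,\mcM_k$. There are
probability measures $\mu_j$ on $\mcM_j$, and a basis $H_1,\dots,H_k$ of
$\mcH$ with $H_j\ge0$, $\sum_jH_j=1$ and $H_j=1$ on $\mcM_j$, such that for
every continuous $f$ the diffusions $D^tf$ converge uniformly to
\begin{equation}\label{eq:Pi}
\Pi f=\sum_j\Big(\int f\,d\mu_j\Big)H_j .
\end{equation}
\end{proposition}

\begin{pf}
We first prove convergence. By Theorem~\ref{t:A}, $D^{t_n}f$ has a uniform
limit $f_\infty$ along some sequence $t_n\to\infty$. Fix $s>0$. The quantity
$\max D^t(D^sf-f)$ is nonincreasing in $t$; call its limit $\ell$. Then
$u=D^sf_\infty-f_\infty$ satisfies $\max D^tu=\ell$ for all $t\ge0$. By the
maximum principle, $u=\ell$ on some leaf. On that leaf
$D^{ns}f_\infty=f_\infty+n\ell$ for all $n$, which forces $\ell=0$. So
$D^sf_\infty\le f_\infty$, and the same argument for $-f$ gives equality.
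Thus $f_\infty\in\mcH$. Now $\|D^tf-f_\infty\|_0$ is nonincreasing, so it
tends to $0$. Put $\Pi f=f_\infty$. The operator $\Pi$ is linear and positive,
and it is the identity on $\mcH$.

The unit ball of $\mcH$ lies in $\mcK$, so $\mcH$ has finite dimension. By the
maximum principle, a function of $\mcH$ is constant on each minimal set.
Moreover, the set where it is maximal on $M$ is a closed union of leaves, and
so contains a minimal set. The same holds for the minimum. A function of
$\mcH$ is therefore determined by its values on the minimal sets.

Let $\mcM_1,\dots,\mcM_k$ be distinct minimal sets; they are disjoint. The
constant value of $\Pi f$ on $\mcM_j$ depends only on $f|_{\mcM_j}$, so it
equals $\int f\,d\mu_j$ for a probability measure $\mu_j$ on $\mcM_j$. Choose
a continuous $f_j\ge0$ equal to $1$ on $\mcM_j$ and to $0$ on the other sets
of the list, and put $H_j=\Pi f_j$. These functions are linearly independent,
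so $k\le\dim\mcH$. We may thus assume that the list contains all the minimal
sets. The two sides of \eqref{eq:Pi} then belong to $\mcH$ and agree on every
minimal set, so they are equal. Taking $f\in\mcH$ shows that the $H_j$ span
$\mcH$, and taking $f=1$ gives $\sum_jH_j=1$.
\end{pf}

\subsection{Distribution}

\begin{proposition}\label{p:distribution}
Let $x\in M$. For $W_x$-almost every $\gamma$ there is an index $j(\gamma)$
such that $\frac1t\gamma_*\leb_{[0,t]}\to\mu_{j(\gamma)}$. Moreover,
$W_x(j(\gamma)=j)=H_j(x)$.
\end{proposition}

\begin{pf}
The bounded martingale $H_j(\gamma(t))$ converges almost surely to a variable
$\xi_j\in[0,1]$ of mean $H_j(x)$, and $\sum_j\xi_j=1$. The function
$H_j(1-H_j)$ vanishes on all the minimal sets, so by \eqref{eq:Pi}
\[ \Expect\,\xi_j(1-\xi_j)=\lim_{t\to\infty}D^t\big(H_j(1-H_j)\big)(x)=0 . \]
Hence almost surely one of the $\xi_j$ equals $1$ and the others vanish. Call
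its index $j(\gamma)$. It has the stated law, and
$\Pi f(\gamma(t))\to\int f\,d\mu_{j(\gamma)}$ for every continuous $f$.

Let $f\in\mcS$, and take $\psi_s$ from \eqref{eq:psi}. By It\^o's formula,
\[ \psi_s(\gamma(t))-\int_0^t(D^sf-f)(\gamma(t'))\,dt' \]
is a martingale with quadratic variation $O(t)$. So the time averages of
$D^sf-f$ along $\gamma$ tend to $0$ almost surely. Let $s\to\infty$ through
the integers. Since $D^sf\to\Pi f$ uniformly, the time averages of $\Pi f-f$
also tend to $0$, and those of $f$ tend to $\int f\,d\mu_{j(\gamma)}$. It
remains to apply this to a countable subset of $\mcS$ which is dense in
$C^0(M)$.
\end{pf}

\section{Negative Lyapunov exponent}\label{s:negative}

In this section we prove Theorem~\ref{t:B}, deduce the contraction, and
complete the proof of the Main Theorem.

\subsection{Proof of Theorem~\ref{t:B}}
Transverse volume elements exist: by the chain rule, the functions
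$\varphi_i=q\sum_l\chi_l\log|Dh_{il}|$ satisfy \eqref{eq:cocycle}. Adding a
function of $\mcS$ to one of them gives another. For any such $\varphi$, the
measures $e^{\varphi_i}m_i$ glue to a finite measure $v$ of full support on
$M$. Every leafwise smooth vector field $Y$ tangent to $\mcF$ satisfies
\begin{equation}\label{eq:stokes}
\int_M(\dv Y+Y\cdot\nabla\varphi)\,dv=0 .
\end{equation}
Indeed, by linearity we may suppose $Y$ supported in a box $U_i$, and the
integral is then $\int\dv(e^{\varphi_i}Y)\,dm_i=0$. Take $Y=\nabla\varphi+X$.
By Lemma~\ref{l:X}, the integrand is at least
\[ \Delta\varphi+3c+|X|^2+X\cdot\nabla\varphi+|\nabla\varphi|^2
\ge\Delta\varphi+3c . \]
So every transverse volume element satisfies
\begin{equation}\label{eq:mean}
\int_M(\Delta\varphi+3c)\,dv\le0 .
\end{equation}

We now turn this bound on the mean into a pointwise bound. Start from any
$\varphi$, and put $f=\Delta\varphi$ and $H=\Pi f$. By \eqref{eq:psi},
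$\Delta(\varphi+\psi_s)=D^sf$, which tends uniformly to $H$. Replacing
$\varphi$ by $\varphi+\psi_s$ with $s$ large, we may assume
$|\Delta\varphi-H|\le c$. Since $H$ is harmonic, $\varphi+NH$ has the same
Laplacian as $\varphi$ for every $N>0$, and its measure is $e^{NH}v$. Applying
\eqref{eq:mean} to it and multiplying by $e^{2cN}$, we get
\[ \int_M(H+2c)\,e^{N(H+2c)}\,dv\le0 . \]
If $H+2c$ were positive somewhere, this integral would tend to $+\infty$ with
$N$. Hence $H\le-2c$, and $\Delta\varphi\le-c$.\fin

\subsection{Contraction}\label{ss:contraction}
We prove the contraction in a form which is uniform in the starting point. For
$x\in M$, let $i(x)$ be the first index with $\chi_{i(x)}(x)\ge1/I$. We
identify $x$ with its transverse coordinate in this box when we speak of balls
in $T$.

\begin{proposition}\label{p:contraction}
Let $\alpha=c/(4q)$. For every $\delta>0$ there are $\rho,C>0$ such that, for
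every $x\in M$, the following holds with $W_x$-probability at least
$1-\delta$. For all $t\ge0$, the map $h_{\gamma|_{[0,t]}}$ is defined on the
ball of radius $\rho$ around $x$ in $T$, and the image of this ball has
diameter at most $Ce^{-\alpha t}$.
\end{proposition}

\begin{pf}
We cover $\gamma$ by a chain of boxes. Put $\tau_0=0$ and
$i_n=i(\gamma(\tau_n))$, and let $\tau_{n+1}$ be the first time after $\tau_n$
at which $\chi_{i_n}(\gamma(t))=0$. If there is no such time, the chain stops
and the later $\tau$'s are infinite. For $\tau_n\le t\le\tau_{n+1}$ the path
stays in $K_{i_n}$, and $h_{\gamma|_{[0,t]}}$ is
\[ h_n=h_{i_{n-1}i_n}\circ\dots\circ h_{i_0i_1}. \]
Let $a$ be the transverse coordinate of $x$. We bound the derivative of $h_n$
at $a$, then the number $n$ of factors, and finally the distortion.

Take $\varphi$ with $\Delta\varphi\le-c$, as constructed above. On the
universal cover of the leaf of $x$, the leafwise closed form $d\varphi$ has a
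primitive $S$ which vanishes at the starting point. Let $S_t$ be its value at
time $t$ along the lifted path. By \eqref{eq:cocycle},
\begin{equation}\label{eq:S}
S_t=q\log|Dh_n(a)|+\varphi_{i_n}(\gamma(t))-\varphi_{i_0}(x)
\qquad(\tau_n\le t\le\tau_{n+1}),
\end{equation}
and the last two terms are uniformly bounded. Choose $\beta>0$ with
$\beta|\nabla\varphi|^2\le c/2$. Then
$\Delta e^{\beta S}\le-\frac{\beta c}2e^{\beta S}$, so $e^{\beta(S_t+ct/2)}$
is a supermartingale.

Next, let $L=\max_i\|\chi_i-\Delta\chi_i\|_0$ and $\kappa=1/(IL)$. It\^o's
formula for $e^{-t}\chi_{i_0}(\gamma(t))$, stopped at $\tau_1$, gives
\[
\frac1I\le\chi_{i_0}(x)
=\Expect\int_0^{\tau_1}e^{-t}(\chi_{i_0}-\Delta\chi_{i_0})(\gamma(t))\,dt
\le L\,\big(1-\Expect\,e^{-\tau_1}\big).
\]
So $\Expect\,e^{-\tau_1}\le e^{-\kappa}$, whatever the starting point. By the
strong Markov property, $e^{\kappa n-\tau_n}$ is a supermartingale.

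Both supermartingales start at $1$. Choose $R$ with
$e^{-\beta R}+e^{-R}\le\delta$. With probability at least $1-\delta$,
\[ S_t\le R-ct/2\quad\text{for all }t,\qquad
\kappa n\le R+\tau_n\quad\text{for all }n . \]
Consider such a path; in particular $\tau_n\to\infty$. Put
$\eta=\alpha\kappa$. By \eqref{eq:S} there is a constant $C_R$, independent of
$x$ and $\gamma$, such that
\begin{equation}\label{eq:derivative}
e^{\eta n}|Dh_n(a)|\le C_R\,e^{-\alpha t}\qquad(\tau_n\le t\le\tau_{n+1}).
\end{equation}

Let $r$ correspond to $\eta$ in \eqref{eq:distortion}, and put $\rho=r/C_R$.
We claim that if $d(a,b)\le\rho$, then $h_n(b)$ is defined and
\[ d(h_na,h_nb)\le e^{\eta n}|Dh_n(a)|\,\rho . \]
This is clear for $n=0$. If it holds for $n$, then $d(h_na,h_nb)\le r$ by
\eqref{eq:derivative}. So \eqref{eq:distortion} applies at the point
$\gamma(\tau_{n+1})\in K_{i_n}\cap K_{i_{n+1}}$, and gives the claim for
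$n+1$. By the claim and \eqref{eq:derivative}, the image of the ball at time
$t$ has diameter at most $2re^{-\alpha t}$.
\end{pf}

\subsection{Proof of the Main Theorem}
The minimal sets and the measures $\mu_j$ are those of
Proposition~\ref{p:diffusion}. The Contraction property follows from
Proposition~\ref{p:contraction}, since $\delta$ is arbitrary and $\alpha$ does
not depend on it.

Let us show that almost every path tends to $Z=\bigcup_j\mcM_j$. Fix
$\delta>0$ and take $\rho$ from Proposition~\ref{p:contraction}. As the $K_i$
are compact, $Z$ has a closed neighborhood $V$ such that, for $y\in V$, the
ball of radius $\rho$ around $y$ in $T$ contains a point $b$ whose plaque lies
in $Z$. The plaques over the holonomy images of $b$ also lie in $Z$. So a path
issued from $y\in V$ tends to $Z$ with probability at least $1-\delta$. By
Proposition~\ref{p:distribution}, a path issued from any $x\in M$ almost
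surely enters $V$. By the strong Markov property it tends to $Z$ with
probability at least $1-\delta$, and hence with probability $1$.

The $\mcM_j$ are disjoint compact sets and $\gamma$ is continuous, so $\gamma$
tends to just one of them. This one must carry the limit distribution of
$\gamma$, so it is $\mcM_{j(\gamma)}$. Proposition~\ref{p:distribution} now
gives the Distribution property, together with the equality $p_j=H_j$. With
this equality, Proposition~\ref{p:diffusion} gives the Attraction and
Diffusion properties.\fin

\end{document}
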